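\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sL}{\mathscr L}
\newcommand{\DB}{\underline\Omega^0}
\newcommand{\uH}{\underline H}
\newcommand{\wt}{\widetilde}

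\begin{document}

\title{Du Bois pairs with prescribed boundary and canonical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graf and Kov\'acs proved that a normal variety underlying a Du~Bois pair is Du~Bois if its canonical divisor is Cartier. They showed that this fails in index $4$, and conjectured that it fails in index $2$ and $3$. We prove that for all $n,r\ge2$, every seminormal affine scheme of dimension less than $n$ is the boundary of a Du~Bois pair on a normal $n$-fold of index $r$. Seminormality is necessary. This settles the conjecture and determines the possible dimensions of the supports of the higher cohomology sheaves of the Du~Bois complex.

We also construct $\Q$-factorial isolated singularities that are potentially Du~Bois but not Du~Bois, in every dimension $n\ge3$ and every index $r\ge 2$. Finally, we show that in every dimension $n\ge3$ being potentially Du~Bois is not an \'etale-local property.
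\end{abstract}

\maketitle

\section{Introduction}

On a proper variety with Du~Bois singularities, the cohomology of the structure sheaf is a graded piece of the Hodge filtration on singular cohomology. Kov\'acs \cite{Kov11} extended this class of singularities to pairs $(X,\Sigma)$, with the ideal sheaf of the \emph{boundary} $\Sigma$ in the role of the structure sheaf. The condition on a pair compares the singularities of $X$ with those of $\Sigma$, and it can hold when neither space is Du~Bois. Kov\'acs and Schwede gave normal examples of this, and showed that it cannot happen if $\Sigma$ is a Cartier divisor \cite[\S2]{KS16}.

Following Graf and Kov\'acs \cite{GK14}, a variety is called \emph{potentially Du~Bois} if Zariski-locally it underlies a Du~Bois pair with nowhere dense boundary. They asked which varieties have this property. Their main theorem \cite[Thm.~1.4]{GK14} says that a normal potentially Du~Bois variety $X$ is Du~Bois in codimension two, and is log canonical, hence Du~Bois, if $K_X$ is Cartier. It also provides a potentially Du~Bois threefold that is not Du~Bois although $K_X$ is $\Q$-Cartier. That threefold has index $4$, and examples of index $2$ and $3$ are conjectured in \cite[Rem.~1.6]{GK14}. The conjecture is a special case of a broader problem.

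\begin{ques}\label{ques}
Fix $n$ and $r$. Which schemes are boundaries of Du~Bois pairs on normal $n$-folds of index $r$, and how far can these $n$-folds be from having Du~Bois singularities?
\end{ques}

The two halves of the question belong together, since for a Du~Bois pair the sheaves $h^i(\DB_X)$ and $h^i(\DB_\Sigma)$ agree for all $i\ge1$. For $r=1$, both $X$ and $\Sigma$ are Du~Bois by the theorem just quoted. The main result of this paper answers the question for affine schemes and every other value of $r$.

\begin{thm}\label{thm:main}
Let $n,r\ge2$, and let $\Sigma$ be a nonempty reduced affine scheme of finite type over $\C$ with $\dim\Sigma\le n-1$. The following are equivalent.
\begin{enumerate}
\item\label{main1} $\Sigma$ is seminormal.
\item\label{main2} There is a closed embedding of $\Sigma$ into a normal variety $X$ of dimension $n$ such that $(X,\Sigma)$ is a Du~Bois pair.
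\item\label{main3} There is such an embedding for which, in addition, $X$ is affine, $X\setminus\Sigma$ is smooth, $rK_X\sim0$, and $X$ has index exactly $r$.
\end{enumerate}
In (\ref{main3}) the index can be made equal to $r$ at any prescribed point of $\Sigma$. If $\Sigma$ is a singular normal variety of dimension $n-1$, one can arrange that $X_\sing=\Sigma_\sing$ and that the index is $r$ at every point of this set.
\end{thm}

For example, the cone over a smooth plane quartic is normal and not Du~Bois. For each $r\ge2$ it is therefore the boundary of a Du~Bois pair on an isolated threefold singularity of index $r$, and this threefold is not Du~Bois. This proves the conjecture of Graf and Kov\'acs. We also obtain the following exact form of their codimension bound. The empty set has dimension $-\infty$.

\begin{cor}\label{cor:supports}
Let $n,r\ge2$ and let $d_1,d_2,\ldots\in\{-\infty,0,1,2,\dots\}$. There is a normal potentially Du~Bois variety $X$ of dimension $n$ and index $r$ with
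\[
\dim\supp h^i(\DB_X)=d_i\qquad\text{for all }i\ge1
\]
if and only if $d_i\le n-i-2$ for all $i\ge1$.
\end{cor}

The necessity of these inequalities is elementary and needs no assumption on $K_X$. The same bounds occur in Park's criterion for the extension of logarithmic forms \cite[\S1]{Par23}, which generalizes the extension theorem of \cite{GK14}. One might hope that they characterize normal potentially Du~Bois varieties, or at least that some condition on the analytic type of the singularities does. One might also hope that the two Cartier hypotheses above can be replaced by $\Q$-factoriality. Our second theorem rules out all of this.

\begin{thm}\label{thm:ex}
Let $n\ge3$. All varieties below are normal and affine of dimension $n$, with exactly one singular point.
\begin{enumerate}
\item\label{ex1} For every $r\ge2$ there is a $\Q$-factorial variety of index $r$ that is potentially Du~Bois but not Du~Bois.
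\item\label{ex2} There are two varieties of index $2$ whose singular points have a common \'etale neighbourhood, and of which exactly one is potentially Du~Bois.
\item\label{ex3} There is a variety $W$ of index $2$ with $\dim\supp h^i(\DB_W)\le n-i-2$ for all $i\ge1$, such that no \'etale neighbourhood of its singular point is potentially Du~Bois.
\end{enumerate}
\end{thm}

For normal surfaces, and in index one, ``potentially Du~Bois'' means the same as ``Du~Bois'' by \cite{GK14}. Part (\ref{ex2}) shows that already in dimension three and index two, the property cannot be read off from the completed local rings.

\begin{rem}
One cannot ask for $X$ to be $\Q$-factorial in Theorem~\ref{thm:main}. The union of two planes in $\A^4$ meeting in a point is seminormal, but by Grothendieck's connectedness theorem it is not the support of a Cartier divisor in a normal threefold.
\end{rem}

\subsection{Outline of proofs}

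Both Theorem~\ref{thm:main} and Theorem~\ref{thm:ex}(\ref{ex1}) rest on one construction. On a resolution $V$ of a normal affine variety $W$, take divisors $G=(g=0)$ and $H=(h=0)$ with $H-G$ ample. The hypersurface $hu=g$ in the total space of $\sO_V(G-H)$ contains a copy of $G$ with ample conormal bundle. Contracting this copy gives a new affine variety $X\to W$.

If $G$ is the reduced preimage of a seminormal subscheme, the result is a Du~Bois pair with that boundary. If instead $G$ is a thick exceptional divisor, the cohomology of the Du~Bois complex does not change in positive degrees, and the class of $H$ can be chosen so that $X$ has index $r$. One further blowup keeps $H$ away from the boundary, so that the boundary does not change either. Theorem~\ref{thm:main} follows by performing the two operations in turn.

The morphism $X\to W$ is an affine modification in the sense of \cite{KZ99}. Making a divisor contractible by blowing up an ample divisor on it is a classical device; see \cite{Kol13b} for constructions of singularities by contraction. The divisor $\frac1rH$ is modelled on the compatible boundaries of de~Fernex and Hacon \cite{dFH09}.

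The examples in Theorem~\ref{thm:ex} start from cones over hypersurfaces in Kummer varieties. The class of a boundary on such a cone must have small degree. For part (\ref{ex2}) we twist the cone by an involution, after which the classes of small degree exist only \'etale-locally.

\subsection{Notation and conventions}

Schemes are separated and of finite type over $\C$, and varieties are integral. Closed subsets carry the reduced structure. We use seminormality of $\Sigma$ in the form that every finite bijective morphism from a reduced scheme onto $\Sigma$ is an isomorphism. The seminormalization is written $\Sigma^{\mathrm{sn}}$. The \emph{index} of a normal variety $X$ (at a point $x$) is the least $r\ge1$ such that $rK_X$ is Cartier (at $x$).

We write $H^i(V,C)$ for $H^i(V,\sO_V(C))$. \emph{Kodaira vanishing} refers to the relative version \cite[Thm.~1-2-3]{KMM87}: if $V$ is smooth and projective over an affine variety and $C$ is ample, then $H^i(V,K_V+C)=0$ for $i\ge1$. On such a $V$, general members of a basepoint-free linear system are taken in a finite-dimensional basepoint-free subsystem.

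\subsection{Du~Bois complexes and Du~Bois pairs}

Let $X$ be reduced and $\Sigma\subset X$ closed. There is a distinguished triangle
\[
\DB_{X,\Sigma}\longrightarrow\DB_X\longrightarrow\DB_\Sigma\xrightarrow{+1},
\]
and $(X,\Sigma)$ is a \emph{Du~Bois pair} if the natural map $\sI_\Sigma\to\DB_{X,\Sigma}$ is a quasi-isomorphism. This is the case whenever $X$ and $\Sigma$ are both Du~Bois. The three complexes have coherent cohomology and commute with smooth pull-back. Put
\[
\uH^i(X,\Sigma)=\mathbb H^i(X,\DB_{X,\Sigma}),\qquad \uH^i(X)=\mathbb H^i(X,\DB_X).
\]
These groups, their long exact sequence, and the maps $H^i(X,\sI_\Sigma)\to\uH^i(X,\Sigma)$ are functorial for morphisms of pairs. For all this see \cite{Kov11}, \cite[Ch.~6]{Kol13}, or the description by $h$-cohomology in \cite{HJ14}. We need four further facts.

\begin{enumerate}
\item[(F1)] If $f\colon Y\to X$ is proper and an isomorphism over $X\setminus\Sigma$, then $f^*\colon\uH^i(X,\Sigma)\to\uH^i(Y,f^{-1}\Sigma)$ is bijective for all $i$ \cite[Prop.~4.11]{DB81}.
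\item[(F2)] The sheaf $h^0(\DB_X)$ is the structure sheaf of $X^{\mathrm{sn}}$ \cite[Prop.~5.2]{Sai00}.
\item[(F3)] A normal toric variety is Du~Bois, and so is any union of its invariant divisors. This is a special case of \cite[Thm.~1.4]{KK10}.
\item[(F4)] Let $(X,\Sigma)$ be a Du~Bois pair, with $X$ a normal variety and $\Sigma\ne X$, and let $\Delta$ be the divisorial part of $\Sigma$. Then local sections of $\omega_X(\Delta)$ have at most simple poles on any log resolution of $(X,\Sigma)$. This is \cite[Thm.~4.1]{GK14} for forms of top degree.
\end{enumerate}

\section{A Du~Bois criterion}

The statements in this section are simple consequences of (F1) and (F2).

\begin{prp}[Pairs on a normal variety]\label{prp:crit}
Let $X$ be a normal affine variety and $\Sigma\subset X$ a closed subset. The following are equivalent.
\begin{enumerate}
\item $(X,\Sigma)$ is a Du~Bois pair.
\item $\uH^i(X,\Sigma)=0$ for all $i\ge1$.
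\item $\Sigma$ is seminormal and $\uH^i(X)\to\uH^i(\Sigma)$ is bijective for all $i\ge1$.
\end{enumerate}
\end{prp}

\begin{proof}
By (F2), the map $\uH^0(X)\to\uH^0(\Sigma)$ is the composition $\sO(X)\twoheadrightarrow\sO(\Sigma)\subset\sO(\Sigma^{\mathrm{sn}})$. Hence $\uH^0(X,\Sigma)$ is the ideal of $\Sigma$. Since $X$ is affine, this gives the equivalence of (1) and (2). The rest of the long exact sequence reads
\begin{equation}\label{eq:les}
0\to\sO(\Sigma^{\mathrm{sn}})/\sO(\Sigma)\to\uH^1(X,\Sigma)\to\uH^1(X)\to\uH^1(\Sigma)\to\uH^2(X,\Sigma)\to\cdots,
\end{equation}
which gives the equivalence of (2) and (3).
\end{proof}

\begin{lem}[Supports]\label{lem:supp}
If $\Sigma$ is reduced and $i\ge1$, then $\dim\supp h^i(\DB_\Sigma)\le\dim\Sigma-i-1$.
\end{lem}

\begin{proof}
Let $Z=\Sigma_\sing$. Take a resolution $f\colon\wt\Sigma\to\Sigma$ that is an isomorphism over $\Sigma\setminus Z$ and for which $E=f^{-1}(Z)$ is an snc divisor. By (F1) there is an exact sequence
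\[
R^if_*\sO_{\wt\Sigma}(-E)\to h^i(\DB_\Sigma)\to h^i(\DB_Z).
\]
The first sheaf is supported on the locus where the fibres of $f$ have dimension at least $i$. These fibres lie in $E$, so the locus has dimension at most $\dim\Sigma-1-i$. Induction on the dimension takes care of the third sheaf.
\end{proof}

\subsection{Cones}

Let $T$ be a smooth projective variety of positive dimension and $M$ an ample divisor on $T$. The cone $W=\Spec\bigoplus_{m\ge0}H^0(T,mM)$ is normal. It is resolved by the total space $V$ of $\sO_T(-M)$, whose zero section $D\simeq T$ is contracted to the vertex $v$. Let $F\subset T$ be a smooth divisor, possibly zero. Let $C\subset V$ be its preimage, and $\Sigma_F\subset W$ the image of $D\cup C$. As in the proof of \cite[Thm.~2.5]{GK14}, (F1) gives
\begin{equation}\label{eq:cone}
\uH^i(W,\Sigma_F)=H^i(V,-D-C)=\bigoplus_{m\ge1}H^i(T,mM-F).
\end{equation}
For $F=0$ and $i\ge1$, the left-hand side is $\uH^i(W,\{v\})=\uH^i(W)$, by \eqref{eq:les}.

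\section{Preparation for the proof of Theorem~\ref{thm:main}}

\subsection{An affine modification}

\begin{ntn}\label{ntn:mod}
Let $W$ be a normal affine variety of dimension $n\ge2$, and $\mu\colon V\to W$ a projective birational morphism with $V$ smooth. Let $Z\subsetneq W$ be a closed subset such that $D=\mu^{-1}(Z)$ is a divisor. Let $G$ be an effective divisor with support $D$, and $H$ a smooth divisor such that $D+H$ is reduced and snc. Assume that
\[
L=H-G\quad\text{is ample.}
\]
Let $p\colon P=\Spec_V\bigoplus_{m\ge0}\sO_V(mL)\to V$ be the total space of $\sO_V(-L)$. Denote by $u$ the tautological section of $p^*\sO_V(-L)$, and by $g$ and $h$ the sections that define $G$ and $H$. Set
\[
Y=(hu=g)\subset P,\qquad X=\Spec H^0(Y,\sO_Y).
\]
Thus $Y\in|p^*G|$. We also write $p$ for the projection $Y\to V$. There are natural morphisms $\pi\colon Y\to X$ and $\rho\colon X\to W$ with $\rho\pi=\mu p$.

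The equation $u=0$ defines a Cartier divisor $G_Y\sim-p^*L$ on $Y$, which $p$ maps isomorphically onto the scheme $G$. Let $D_Y\simeq D$ be its reduction, let $\sI\subset\sO_Y$ be the ideal sheaf of $D_Y$, and put $Z'=\pi(D_Y)$.
\end{ntn}

\begin{lem}[Geometry of the modification]\label{lem:geom}
In Notation~\ref{ntn:mod}, the following hold.
\begin{enumerate}
\item $Y$ is a normal Gorenstein variety, smooth outside $D_Y$, with $K_Y\sim p^*(K_V+H)$. The pair $(Y,D_Y)$ is Du~Bois.
\item $X$ is a normal affine variety. The morphism $\pi$ is projective, $\pi^{-1}(Z')=D_Y$, and $\pi$ is an isomorphism over $X\setminus Z'$.
\item $\rho$ induces a finite bijective morphism $Z'\to Z$.
\item $\uH^i(X,Z')=H^i(Y,\sI)$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $p\colon Y\to V$ is an isomorphism over $V\setminus H$, and its fibres over $H\setminus D$ are empty. Near a point of $H\cap D$, choose \'etale coordinates $h,z_1,\dots,z_{n-1}$ and trivializations in which $Y$ has the equation
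\begin{equation}\label{eq:local}
hu=z_1^{a_1}\cdots z_k^{a_k}.
\end{equation}
The singular locus of this hypersurface lies in $(h=u=g=0)$, which has codimension two in $Y$. So $Y$ is normal. It is irreducible because the part over $H$ has dimension at most $n-1$. The hypersurface \eqref{eq:local} is toric and $D_Y$ is a union of invariant divisors, so (F3) applies. Adjunction and $K_P\sim p^*(K_V+L)$ give the formula for $K_Y$. This proves (1).

Since $L$ is ample, $P$ is projective over the affine cone $P_0=\Spec\bigoplus_{m\ge0}H^0(V,mL)$. The zero section is the preimage of the vertex locus $W\subset P_0$, and $P\to P_0$ is an isomorphism elsewhere \cite[\S8.8]{EGA}. As $Y\to X\to P_0$ is the Stein factorization, (2) follows.

The composition $D_Y\to Z'\to Z$ is identified with $\mu|_D$. It is therefore proper and surjective, with connected fibres because $W$ is normal. Hence $Z'\to Z$ has the same properties. It is also affine, which proves (3). Finally, (4) follows from (1), (2) and (F1).
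\end{proof}

\begin{lem}[Cohomology of the modification]\label{lem:coh}
In Notation~\ref{ntn:mod}, let $C$ be a divisor on $V$ such that
\begin{equation}\label{eq:van}
H^i(V,mL-C)=H^i(V,mL-G-C)=0\qquad\text{for all }i,m\ge1.
\end{equation}
Then for all $i\ge1$, restriction to $G_Y\simeq G$ gives an isomorphism
\[
H^i\big(Y,\sI(-p^*C)\big)\simeq H^i\big(V,\sO_V(-D-C)/\sO_V(-G-C)\big).
\]
\end{lem}

\begin{proof}
The ideal of the zero section of $P$ has direct image $\bigoplus_{m\ge1}\sO_V(mL)$ on $V$. Tensor the ideal sheaf sequence of $Y\subset P$ with this invertible ideal and with $p^*\sO_V(-C)$. Pushing forward along the affine morphism $p$ yields
\[
0\to\bigoplus_{m\ge1}\sO_V(mL-G-C)\to\bigoplus_{m\ge1}\sO_V(mL-C)\to p_*\sO_Y(-G_Y-p^*C)\to0.
\]
Hence $H^i(Y,-G_Y-p^*C)=0$ for $i\ge1$. The quotient $\sI/\sO_Y(-G_Y)$ is the nilradical of $\sO_{G_Y}\simeq\sO_G$, that is, $\sO_V(-D)/\sO_V(-G)$. The claim follows from the long exact cohomology sequence.
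\end{proof}

\subsection{Prescribing the index}

\begin{prp}\label{prp:index}
In Notation~\ref{ntn:mod}, assume that $\dim Z\le n-2$ and that $H$ meets $\mu^{-1}(z)$ for every $z\in Z$. Assume further that there are an integer $r\ge2$, a divisor $E$ and a basepoint-free divisor $N$ with
\[
G=rE,\qquad H\sim rN,\qquad K_V\sim-N-(r-1)E.
\]
Put $\Lambda=N-E$, so that $L\sim r\Lambda$. Then:
\begin{enumerate}
\item\label{index1} $rK_X\sim0$, and $X$ has index exactly $r$ at every point of $Z'$.
\item\label{index2} If $C$ is a divisor with $\Lambda-C$ ample, for instance $C=0$, then
\[
p^*\colon H^i(V,-D-C)\to H^i\big(Y,\sI(-p^*C)\big)
\]
is bijective for all $i\ge1$.
\end{enumerate}
\end{prp}

\begin{proof}
By Lemma~\ref{lem:geom} we have $K_Y\sim(r-1)p^*\Lambda$, so $rK_Y+(r-1)G_Y\sim0$. The divisor $G_Y$ is $\pi$-exceptional because $\dim Z'\le n-2$. Therefore $rK_X\sim0$ and
\[
\pi^*K_X=K_Y+\tfrac{r-1}{r}\,G_Y.
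\]
Let $j$ be the index at a point $x\in Z'$, and write $r=jk$. Since $K_Y$ and $G_Y$ are Cartier, the divisor
\[
\tfrac1kG_Y=jK_Y+jG_Y-j\pi^*K_X
\]
is Cartier near $\pi^{-1}(x)$. By Lemma~\ref{lem:geom}, $p$ maps $\pi^{-1}(x)$ bijectively onto $\mu^{-1}(\rho(x))$. So some point $y\in\pi^{-1}(x)$ lies over $H$. In $\sO_{Y,y}$ the function $u$ is a unit times the $k$-th power of a nonunit, so $u\in\mathfrak m_{Y,y}^k$. On the other hand, $h$ and $u$ vanish at $y$ and $g$ vanishes there to order at least $r\ge2$. Thus $hu-g\in\mathfrak m_{P,y}^2$, and $Y$ and $P$ have the same cotangent space at $y$. As $u$ is a coordinate on $P$, we get $u\notin\mathfrak m_{Y,y}^2$. Hence $k=1$, proving (\ref{index1}).

For (\ref{index2}), note that $-G\sim K_V+\Lambda$. Consequently
\begin{align*}
mL-G-C&\sim K_V+(\Lambda-C)+mL,\\
mL-C&\sim K_V+(\Lambda-C)+(m-1)L+rN.
\end{align*}
Kodaira vanishing applies to the first line for $m\ge0$ and to the second for $m\ge1$. So \eqref{eq:van} holds, and moreover $H^i(V,-G-C)=0$ for $i\ge1$. The latter implies that the composition
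\[
H^i(V,-D-C)\xrightarrow{p^*}H^i\big(Y,\sI(-p^*C)\big)\to H^i\big(V,\sO_V(-D-C)/\sO_V(-G-C)\big),
\]
which is induced by the quotient map, is bijective for $i\ge1$. The second arrow is bijective by Lemma~\ref{lem:coh}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The implication (\ref{main3})$\Rightarrow$(\ref{main2}) is trivial, and (\ref{main2})$\Rightarrow$(\ref{main1}) follows from Proposition~\ref{prp:crit} applied to affine open subsets of $X$. The rest of the theorem comes from two propositions.

\begin{prp}[Existence of an ambient space]\label{prp:ambient}
Let $n\ge2$, and let $\Sigma$ be a nonempty seminormal affine scheme of dimension at most $n-1$. Then there is a Du~Bois pair $(X,\Sigma)$ such that $X$ is a normal affine variety of dimension $n$ and $X_\sing\subset\Sigma$. If $\Sigma$ is a normal variety of dimension $n-1$, one can arrange that $X_\sing\subset\Sigma_\sing$.
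\end{prp}

\begin{prp}[Changing the index]\label{prp:change}
Let $(W,\Sigma)$ be a Du~Bois pair, where $W$ is a normal affine variety of dimension $n\ge 2$. Let $Z\subset\Sigma$ be a nonempty closed subset of dimension at most $n-2$, such that $W\setminus Z$ is smooth and $\Sigma\setminus Z$ is a smooth divisor in it, possibly empty. Let $r\ge2$.

Then there are a normal affine variety $X$, closed subsets $Z'\subset\Sigma'\subset X$, and a birational morphism $\rho\colon X\to W$ with the following properties.
\begin{enumerate}
\item\label{ch1} $X\setminus Z'$ is smooth, $rK_X\sim0$, and $X$ has index $r$ at every point of $Z'$.
\item\label{ch2} $\rho$ induces isomorphisms $\Sigma'\to\Sigma$ and $Z'\to Z$.
\item\label{ch3} $(X,\Sigma')$ is a Du~Bois pair.
\end{enumerate}
\end{prp}

Indeed, given a seminormal $\Sigma$, let $(W,\Sigma)$ be the pair provided by Proposition~\ref{prp:ambient}. Apply Proposition~\ref{prp:change}, taking for $Z$ the union of $W_\sing$, $\Sigma_\sing$, the components of $\Sigma$ of dimension at most $n-2$, and the prescribed point. If $\Sigma$ is a singular normal variety of dimension $n-1$, we may take $Z=\Sigma_\sing$. This proves Theorem~\ref{thm:main}.

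\subsection{Proof of Proposition~\ref{prp:ambient}}

\subsubsection*{Step 1: A normal variety containing $\Sigma$}

Embed $\Sigma$ in $\A^k$ with $k>n$. Let $f_i$ be finitely many generators of its ideal and $z_j$ the coordinates. The linear system spanned by the $f_i$ and the $z_jf_i$ embeds $\A^k\setminus\Sigma$ in a projective space. Let $W\supset\Sigma$ be the intersection of $k-n$ general members.

By Bertini's theorem, $W\setminus\Sigma$ is smooth and irreducible of dimension $n$. Every component of $W$ has dimension at least $n>\dim\Sigma$, so $W$ is an irreducible complete intersection. At a smooth point of $\Sigma$, the $df_i$ span a space of dimension at least $k-n+1$. Hence $W$ is smooth at a general point of each component of $\Sigma$. So $\dim W_\sing\le n-2$, and $W$ is normal.

\subsubsection*{Step 2: The modification}

Let $\mu\colon V\to W$ be a projective resolution such that $D=\mu^{-1}(\Sigma)$ is an snc divisor. Choose an ample class $L$ such that $L-K_V$ and $L-D-K_V$ are ample and $L+D$ is very ample. Let $H\in|L+D|$ be general, and use Notation~\ref{ntn:mod} with $Z=\Sigma$ and $G=D$.

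Kodaira vanishing gives \eqref{eq:van} for $C=0$. Since $G=D$, Lemmas~\ref{lem:geom} and~\ref{lem:coh} show that $\uH^i(X,Z')=0$ for $i\ge1$. By Proposition~\ref{prp:crit}, $(X,Z')$ is a Du~Bois pair. Furthermore, $X\setminus Z'$ is smooth, and the finite bijection $Z'\to\Sigma$ is an isomorphism because $\Sigma$ is seminormal.

\subsubsection*{Step 3: The normal case}

Suppose that $\Sigma$ is a normal variety of dimension $n-1$. Let $\wt\Sigma\to\Sigma$ be a projective resolution that is an isomorphism over the smooth locus. Carry out Step~2 with $W=\Sigma\times\A^1\supset\Sigma\times\{0\}$ and $V=\wt\Sigma\times\A^1$. Equation \eqref{eq:local} becomes $hu=z_1$, so $Y$ is smooth. Over the smooth locus of $Z'\simeq\Sigma$ the fibres of $\pi$ are points, so $\pi$ is an isomorphism there by Zariski's main theorem. Thus $X_\sing\subset\Sigma_\sing$. \qed

\subsection{Proof of Proposition~\ref{prp:change}}

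\subsubsection*{Step 1: Construction of $V$}

Let $\mu_0\colon V_0\to W$ be a log resolution that is the blowup of an ideal with zero set $Z$. This ideal cuts out an effective divisor $E_0$ with support $D_0=\mu_0^{-1}(Z)$, and $-E_0$ is ample. We choose $\mu_0$ so that the closure $S_0$ of $\Sigma\setminus Z$ in $V_0$ is smooth and $S_0+D_0$ is snc. Since $r\ge2$, after replacing $E_0$ by a multiple we may assume that both
\[
-K_{V_0}-(r-1)E_0\qquad\text{and}\qquad-K_{V_0}-(r-1)E_0-S_0
\]
are very ample. Let $N_0$ be a general member of the first linear system. Then $N_0$ is smooth and $N_0+S_0+D_0$ is snc.

Let $\beta\colon V\to V_0$ be the blowup of $N_0\cap S_0$, with exceptional divisor $R$. Put
\[
\mu=\mu_0\beta,\quad N=\beta^*N_0-R,\quad S=\beta^*S_0-R,\quad E=\beta^*E_0,\quad D=\beta^*D_0.
\]
The divisors $N$ and $S$ are disjoint, and $S\simeq S_0$. The centre of $\beta$ is transversal to all strata of $D_0$, so $D$ is reduced and snc, and it equals $\mu^{-1}(Z)$. Moreover
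\[
K_V\sim\beta^*K_{V_0}+R\sim-N-(r-1)E.
\]
Since $N\sim S+\beta^*(N_0-S_0)$, the base locus of $|N|$ lies in $N\cap S=\emptyset$. The divisor $N$ is also $\beta$-ample, so $\beta$ and $|N|$ define a finite morphism from $V$ to the product of $V_0$ and a projective space. It follows that $N-E$ is ample.

\subsubsection*{Step 2: Choice of $H$ and proof of (\ref{ch1})}

Consider the subsystem of $|rN|$ spanned by the divisor $rN$ and by $rS+\beta^*\mathfrak d$, where $\mathfrak d\subset|r(N_0-S_0)|$ is finite-dimensional and basepoint-free. This subsystem is basepoint-free. Its sections restrict on $S$ to constant multiples of a single nowhere vanishing section. Hence a general member $H$ is smooth, $D+H$ is reduced and snc, and
\[
H\cap S=\emptyset.
\]

We check that $H$ meets the fibre $\mu^{-1}(z)$ for each $z\in Z$. This fibre has positive dimension: otherwise $\mu$ would be an isomorphism near $z$, although $D$ is a divisor and $Z$ is not. If the fibre meets $R$, it contains a curve contracted by $\beta$, on which $N$ has degree one. If it does not meet $R$, then $N$ is ample on it. In both cases it meets $H\sim rN$.

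Put $G=rE$ and form $X$ as in Notation~\ref{ntn:mod}. All hypotheses of Proposition~\ref{prp:index} hold. Together with Lemma~\ref{lem:geom}, it gives (\ref{ch1}).

\subsubsection*{Step 3: Proof of (\ref{ch2})}

As $S$ is disjoint from $H$, the closed subset $S_Y=p^{-1}(S)\subset Y$ maps isomorphically onto $S$. Define $\Sigma'=\pi(S_Y)\cup Z'$. Both $S_Y$ and $D_Y$ are proper over $\Sigma$, so $\Sigma'\to\Sigma$ is proper. Being affine, it is finite. It maps $Z'$ bijectively onto $Z$, and
\[
\Sigma'\setminus Z'\simeq S_Y\setminus D_Y\simeq S\setminus D\simeq S_0\setminus D_0\simeq\Sigma\setminus Z.
\]
So $\Sigma'\to\Sigma$ is bijective. By Proposition~\ref{prp:crit}, $\Sigma$ is seminormal. Hence $\Sigma'\to\Sigma$ is an isomorphism, and it identifies $Z'$ with $Z$.

\subsubsection*{Step 4: Proof of (\ref{ch3})}

For $i\ge1$ we have isomorphisms
\[
\uH^i(W,Z)\simeq H^i(V_0,-D_0)\simeq H^i(V,-D)\simeq H^i(Y,\sI)\simeq\uH^i(X,Z').
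\]
They come, in this order, from (F1), from $R\beta_*\sO_V=\sO_{V_0}$, from Proposition~\ref{prp:index}(\ref{index2}), and from Lemma~\ref{lem:geom}. All are induced by pull-back, and $\rho\pi=\mu_0\beta p$, so their composition is $\rho^*$.

Now compare the sequences \eqref{eq:les} of $(W,Z)$ and $(X,Z')$. Since $Z'\simeq Z$, the five lemma shows that $\rho^*\colon\uH^i(W)\to\uH^i(X)$ is bijective for $i\ge1$. By Proposition~\ref{prp:crit} applied to $(W,\Sigma)$, the composition
\[
\uH^i(W)\xrightarrow{\rho^*}\uH^i(X)\to\uH^i(\Sigma')=\uH^i(\Sigma)
\]
is bijective as well. So the second arrow is bijective for $i\ge1$. As $\Sigma'$ is seminormal, Proposition~\ref{prp:crit} shows that $(X,\Sigma')$ is a Du~Bois pair. \qed

\section{Preparation for the proof of Theorem~\ref{thm:ex}}\label{sec:kummer}

\subsection{Hypersurfaces in Kummer varieties}

We use the Lefschetz theorems of Ravindra and Srinivas.

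\begin{thm}[{\cite[Thm.~1]{RS06}, \cite[Thm.~1]{RS09}}]\label{thm:RS}
Let $Q$ be a normal projective variety and $\varphi\colon Q\to\mathbb P^k$ a finite morphism. Assume either that $\dim Q\ge4$, or that $\dim Q=3$ and $(\varphi_*\omega_Q)(1)$ is globally generated. If $T$ is the preimage of a very general hyperplane, then $\Cl Q\to\Cl T$ is an isomorphism.
\end{thm}

\begin{ntn}\label{ntn:kummer}
Let $A$ be an abelian variety of dimension $n\ge3$ with $\NS(A)=\Z\ell$, where $\ell$ is ample. Let $\iota=-1_A$, and let $\gamma$ be translation by a point $a$ of order two. The group $\langle\iota,\gamma\rangle\simeq(\Z/2)^2$ acts freely outside a finite set. Put $Q=A/\iota$, and let $f\colon A\to\bar Q=A/\langle\iota,\gamma\rangle$ be the quotient map. Embed $\bar Q$ in projective space so that $(f_*\sO_A)(1)$ is globally generated and $f^*\sO(1)\equiv d\ell$ with $d\ge2$.

Let $\bar T\subset\bar Q$ be a very general hyperplane section, with preimages $T\subset Q$ and $\wt T\subset A$. These are smooth and connected, and $\wt T\to T\to\bar T$ are \'etale double covers. Let $\tau\in\Pic T$ be the class of order two that defines $\wt T\to T$, and put
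\[
M=K_T+\tau.
\]
Its pull-back to $\wt T$ is $K_{\wt T}\sim f^*\sO(1)|_{\wt T}$, so $M$ is ample. Let $W$ be the cone over $(T,M)$. As in \eqref{eq:cone}, we write $v$ for the vertex and $V\supset D$ for the resolution and its zero section.
\end{ntn}

The direct image of $\omega_Q$ on $\bar Q$ is a summand of $f_*\omega_A\simeq f_*\sO_A$. So Theorem~\ref{thm:RS} gives $\Pic T\simeq\Cl Q$, compatibly with the action of $\gamma$. Since $\iota$ acts freely outside a finite set, $\Cl Q$ is the group of $\iota$-linearized line bundles on $A$. In particular, \emph{$\Pic T$ is finitely generated of rank one}.

A class $F\in\Pic T$ is said to have \emph{degree} $k$ if the corresponding line bundle on $A$ has class $k\ell$. The class $\tau$ has degree zero. Nonzero effective divisors on $T$ have positive degree and are ample.

\begin{lem}[Effective classes]\label{lem:eff}
Every class in $\Pic T$ of degree $k>0$ with $k^n\chi(\ell)>2^n$ is effective.
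\end{lem}

\begin{proof}
Let $\sL$ be the corresponding linearized line bundle on $A$. It has no higher cohomology, and $h^0(\sL)=k^n\chi(\ell)$. By the holomorphic Lefschetz formula, the trace of $\iota$ on $H^0(A,\sL)$ is a sum of $2^{2n}$ terms $\pm2^{-n}$. Its absolute value is at most $2^n<h^0(\sL)$, so $\sL$ has a nonzero invariant section. Choose one such section for each of the countably many classes in question. As $\bar T$ is very general, none of them vanishes identically on $\wt T$.
\end{proof}

\begin{lem}[Properties of the cone]\label{lem:W}
The cone $W$ is smooth outside $v$ and has index $2$. We have $h^{n-2}(\DB_W)_v\ne0$, and $h^i(\DB_W)=0$ for $i\ge n-1$.
\end{lem}

\begin{proof}
The class group of $W$ at $v$ is $\Pic T/\Z M$, and $K_W$ corresponds to $K_T$ \cite[Prop.~3.14]{Kol13}. Modulo $M$ this class equals $\tau$, which has order two. By Serre duality, $H^{n-2}(T,M)$ is dual to $H^1(T,\tau)$. This is the $\iota$-anti-invariant part of $H^1(\wt T,\sO_{\wt T})=H^1(A,\sO_A)$, which is the whole space. Likewise $H^{n-1}(T,mM)$ is dual to $H^0(T,\tau-(m-1)M)$, which vanishes for $m\ge1$. Now apply \eqref{eq:cone} with $F=0$.
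\end{proof}

\subsection{An obstruction}

The next statement applies to all boundaries, whether or not they are cones.

\begin{prp}[Boundaries have small degree]\label{prp:obs}
Let $(U,x)\to(W,v)$ be an \'etale neighbourhood and $(U,\Sigma)$ a Du~Bois pair with $\Sigma$ nowhere dense. Let $\wt\Delta$ be the strict transform on $V_U=V\times_WU$ of the divisorial part $\Delta$ of $\Sigma$. Let $F$ be the restriction of $\wt\Delta$ to the exceptional divisor $D\simeq T$ over $x$. Then the degree $k$ of $F$ satisfies
\[
k>0\qquad\text{and}\qquad k^n\chi(\ell)\le2^n.
\]
\end{prp}

\begin{proof}
We may assume that $U$ is affine and connected, and that $x$ is the only point over $v$. By Proposition~\ref{prp:crit} and Lemma~\ref{lem:W}, $h^{n-2}(\DB_\Sigma)_x\ne0$. Lemma~\ref{lem:supp} then shows that $\Sigma$ has dimension $n-1$ at $x$. So $x\in\Delta$, and $F$ is a nonzero effective divisor. Hence $k>0$ and $F$ is ample.

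Since $D|_D\sim-M$ and $K_T-M\sim\tau$, there is an exact sequence
\[
0\to\omega_{V_U}(\wt\Delta+D)\to\omega_{V_U}(\wt\Delta+2D)\to\sO_T(F+\tau)\to0.
\]
The graded pieces of the first sheaf for the $D$-adic filtration are $\sO_T(K_T+F+mM)$, $m\ge0$, and they have no higher cohomology. By the theorem on formal functions, the first sheaf has no $H^1$. A nonzero section of $\sO_T(F+\tau)$ would therefore lift to a section of $\omega_U(\Delta)$ with a double pole along $D$. This contradicts (F4), applied to a log resolution dominating $V_U$. So $F+\tau$ is not effective, and Lemma~\ref{lem:eff} gives the inequality.
\end{proof}

\subsection{A boundary of degree one}

\begin{prp}\label{prp:theta}
For every $n\ge3$, the data in Notation~\ref{ntn:kummer} can be chosen so that $\chi(\ell)=2$ and the following hold.
\begin{enumerate}
\item\label{th1} There is a smooth divisor $F\subset T$ with $H^i(T,mM-F)=0$ for all $i,m\ge1$.
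\item\label{th2} Every $\gamma$-invariant class in $\Pic T$ has even degree.
\end{enumerate}
\end{prp}

\begin{proof}
Let $A_0$ be a very general principally polarized abelian variety of dimension $n$. It has Picard number one, and its theta divisor is smooth \cite{AM67}. For each of the $2^{2n}$ symmetric theta divisors $\Theta$, linearize $\sO(\Theta)$ so that $-1$ acts trivially on the fibre at the origin. The section that defines $\Theta$ is then even or odd. Choose $\Theta_1\ne\Theta_2$ of the same parity.

The class $\Theta_1-\Theta_2$ has order two and defines an isogeny $\nu\colon A\to A_0$ of degree two. Put $\sL=\nu^*\sO(\Theta_1)\simeq\nu^*\sO(\Theta_2)$. The two induced linearizations agree, because both are trivial at the origin. The space $H^0(A,\sL)$ is two-dimensional and is spanned by the pull-backs of the two theta sections. Hence $\iota$ acts on it as a scalar. The class $\ell$ of $\sL$ is primitive since $\chi(\ell)=2$, so it generates $\NS(A)$.

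The kernel of the polarization $\phi_\ell\colon A\to\Pic^0A$ has order $\chi(\ell)^2=4$. Choose $a$ of order two outside this kernel. If a line bundle of class $k\ell$ is invariant under translation by $a$, then $k\phi_\ell(a)=0$, so $k$ is even. This proves (\ref{th2}).

The divisor $\wt F=\wt T\cap\nu^{-1}(\Theta_1)$ is $\iota$-invariant, and smooth by Bertini's theorem. Let $F=\wt F/\iota\subset T$. The decomposition into eigenspaces of $\iota$ reads
\[
H^j(\wt T,\sL)=H^j(T,F)\oplus H^j(T,F+\tau).
\]
The line bundle $\sL(-\wt T)$ is anti-ample on $A$, so $H^j(A,\sL)\to H^j(\wt T,\sL)$ is bijective for $j<n-1$. For $0<j<n-1$ these groups vanish. For $j=0$ they form a single eigenspace, which must be $H^0(T,F)$ because that space is nonzero. Thus $H^j(T,F+\tau)=0$ for all $j<n-1$. By Serre duality this is (\ref{th1}) for $m=1$. For $m\ge2$, the class $mM-F-K_T$ has degree $(m-1)d-1>0$, so Kodaira vanishing applies.
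\end{proof}

\section{Proof of Theorem~\ref{thm:ex}}

\subsection{Proof of Theorem~\ref{thm:ex}(\ref{ex1})}

Take $V\to W$ and $F$ as in Proposition~\ref{prp:theta}, and let $C\subset V$ be the preimage of $F$. Put $E=eD$ and $N=-K_V-(r-1)E$. Since $-D$ is ample, for $e\gg0$ the divisor $N$ is very ample and both $N-E$ and $N-E-C$ are ample. Let $H\in|rN|$ be general. Then $C+D+H$ is snc, and $H\cap D$ is a smooth ample divisor on $T$, connected because $\dim T\ge2$.

Form $X$ as in Notation~\ref{ntn:mod}, with $Z=\{v\}$ and $G=rE$. By Lemma~\ref{lem:geom} and Proposition~\ref{prp:index}, the point $Z'$ is the only singular point of $X$, and the index there is $r$. The same two results, with \eqref{eq:cone} and Lemma~\ref{lem:W}, give
\[
\uH^{n-2}(X)=\uH^{n-2}(X,Z')\simeq H^{n-2}(V,-D)\ne0.
\]
So $X$ is not Du~Bois.

Let $\Gamma=D_Y\cup p^{-1}(C)\subset Y$ and $\Sigma=\pi(\Gamma)$. Where $C$ meets $H\cap D$, the local model \eqref{eq:local} is $hu=z_1^{re}$, with $C$ given by a further coordinate $z_2$. Over $V\setminus H$ the pair $(Y,\Gamma)$ is snc. Hence the ideal sheaf of $\Gamma$ is $\sI(-p^*C)$, and $(Y,\Gamma)$ is a Du~Bois pair by (F3). Using (F1), Proposition~\ref{prp:index}(\ref{index2}) and \eqref{eq:cone}, we find for $i\ge1$ that
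\[
\uH^i(X,\Sigma)\simeq H^i\big(Y,\sI(-p^*C)\big)\simeq\bigoplus_{m\ge1}H^i(T,mM-F)=0.
\]
So $(X,\Sigma)$ is a Du~Bois pair by Proposition~\ref{prp:crit}.

It remains to bound the class group. The complement of $V\setminus H$ in $Y$ is the prime divisor $B=p^{-1}(H\cap D)$, and the local equation shows that $p^*D=B+D_Y$. Hence $\Cl Y$ is generated by $p^*\Pic V$ and $D_Y$. As $p^*L\sim-G_Y$, the group $\Cl X=\Cl Y/\Z D_Y$ is a quotient of $\Pic V/\Z L$. The latter is finite, because $\Pic V\simeq\Pic T$ is finitely generated of rank one and $L$ is ample. Thus $X$ is $\Q$-factorial. \qed

\subsection{Proof of Theorem~\ref{thm:ex}(\ref{ex2})}

Again take $W$ as in Proposition~\ref{prp:theta}. It has index $2$, and it is potentially Du~Bois by \eqref{eq:cone} and Proposition~\ref{prp:crit}. The second variety is a twisted form of $W$.

\subsubsection*{Step 1: The twist}

The line bundles $\sO_T(M)$ and $\sO_T(1)$ have the same pull-back to $\wt T$, so they are equal or differ by $\tau$. In either case $\sO_T(M)$ is the pull-back of one of the four eigensheaves of $(f_*\sO_A)(1)|_{\bar T}$. This eigensheaf is a globally generated line bundle on $\bar T$. Consequently $\gamma$ acts as an involution on $\sO_T(M)$, on $V$ and on $W$. Moreover, there is a $\gamma$-invariant section $t\in H^0(T,M)$ whose divisor $B\subset T$ is smooth. Being ample, $B$ is connected.

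Regard $t$ as a function on $W$ that vanishes at $v$, and put
\[
W'=\{(w,s)\in W\times\Gm \mid s^2=1+t(w)\},\qquad\sigma(w,s)=(\gamma w,-s),\qquad W''=W'/\sigma.
\]
The projection $W'\to W$ is \'etale. So is $W'\to W''$, because the involution $\sigma$ has no fixed points. The two singular points $(v,\pm1)$ of $W'$ map to the unique singular point $v''$ of $W''$. Hence $(W,v)$ and $(W'',v'')$ have a common \'etale neighbourhood, and $W''$ has index $2$.

\subsubsection*{Step 2: Divisor classes}

Let $V'=V\times_WW'$, with exceptional divisors $D_\pm\simeq T$ over $(v,\pm1)$. The function $t$ is linear on the fibres of $V\to T$, and it vanishes identically just on the fibres over $B$. So the part of $V'$ over $T\setminus B$ is isomorphic to $(T\setminus B)\times\Gm$. Its complement consists of two prime divisors $B_\pm$, on which $s=\pm1$. In particular $V'$, $W'$ and $W''$ are irreducible, and $\Pic V'$ is generated by $B_+$, $B_-$ and the pull-back of $\Pic T$.

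The divisor $B_\pm$ restricts to $B\sim M$ on $D_\pm$, and it is disjoint from $D_\mp$. It follows that for every line bundle on $V'$, the restrictions to $D_+$ and $D_-$ differ by a multiple of $M$ in $\Pic T$.

\subsubsection*{Step 3: $W''$ is not potentially Du~Bois}

Suppose that a Zariski neighbourhood of $v''$ carries a Du~Bois pair with nowhere dense boundary. Its pull-back is a $\sigma$-invariant Du~Bois pair on a neighbourhood of the two points $(v,\pm1)$. Let $\wt\Delta\subset V'$ be the closure of the strict transform of the divisorial part of the boundary, and put $F_\pm=\wt\Delta|_{D_\pm}$.

Invariance under $\sigma$ gives $F_-=\gamma^*F_+$. By Step~2, $\gamma^*F_+-F_+$ is linearly equivalent to a multiple of $M$. This multiple is zero, since $\gamma$ preserves degrees. By Proposition~\ref{prp:theta}(\ref{th2}), the degree $k$ of $F_+$ is even. But Proposition~\ref{prp:obs} gives $k>0$ and $2k^n\le2^n$, so $k=1$. This is a contradiction. \qed

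\subsection{Proof of Theorem~\ref{thm:ex}(\ref{ex3})}

In Notation~\ref{ntn:kummer}, let $(A,\ell)$ be a very general abelian variety with a polarization of type $(1,\dots,1,2^n+1)$, and let $a$ be any point of order two. Then $\NS(A)=\Z\ell$ and $\chi(\ell)>2^n$. By Lemma~\ref{lem:W}, the cone $W$ has index $2$ and satisfies the stated bounds on supports. No integer $k>0$ satisfies $k^n\chi(\ell)\le2^n$. So by Proposition~\ref{prp:obs}, no \'etale neighbourhood of $v$ is potentially Du~Bois. \qed

\section{Proof of Corollary~\ref{cor:supports}}

Let $(X,\Sigma)$ be a Du~Bois pair with $X$ normal of dimension $n$ and $\dim\Sigma\le n-1$. By Proposition~\ref{prp:crit} we have $h^i(\DB_X)\simeq h^i(\DB_\Sigma)$ for $i\ge1$. Lemma~\ref{lem:supp} now shows that the inequalities are necessary.

Conversely, assume that they hold. For $i\ge1$, let $\Sigma_i\subset\A^{i+2}$ be the cone over a smooth hypersurface $T_i\subset\mathbb P^{i+1}$ of degree $i+3$. Then $\Sigma_i$ is normal and $\omega_{T_i}=\sO_{T_i}(1)$. For $j,m\ge1$, the group $H^j(T_i,\sO_{T_i}(m))$ is nonzero exactly when $(j,m)=(i,1)$. By \eqref{eq:cone}, the only nonzero higher cohomology sheaf of $\DB_{\Sigma_i}$ is $h^i$, and it is supported at the vertex.

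Let $\Sigma$ be the disjoint union of a point and of the varieties $\Sigma_i\times\A^{d_i}$, for the finitely many $i$ with $d_i\ge0$. This is a seminormal affine scheme of dimension at most $n-1$, with $\dim\supp h^i(\DB_\Sigma)=d_i$ for all $i\ge1$. The variety $X$ given by Theorem~\ref{thm:main}(\ref{main3}) has the required properties. \qed

\begin{thebibliography}{KMM87}

\bibitem[AM67]{AM67} A.~Andreotti and A.~L.~Mayer, \emph{On period relations for abelian integrals on algebraic curves}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{21} (1967), 189--238.

\bibitem[dFH09]{dFH09} T.~de~Fernex and C.~D.~Hacon, \emph{Singularities on normal varieties}, Compos. Math. \textbf{145} (2009), 393--414.

\bibitem[DB81]{DB81} P.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[GK14]{GK14} P.~Graf and S.~J.~Kov\'acs, \emph{Potentially Du~Bois spaces}, J. Singul. \textbf{8} (2014), 117--134.

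\bibitem[Gro61]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

\bibitem[HJ14]{HJ14} A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014), 449--478.

\bibitem[KZ99]{KZ99} S.~Kaliman and M.~Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups \textbf{4} (1999), 53--95.

\bibitem[KMM87]{KMM87} Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[Kol13a]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, with a collaboration of S.~Kov\'acs, Cambridge Tracts in Math. \textbf{200}, Cambridge University Press, 2013.

\bibitem[Kol13b]{Kol13b} J.~Koll\'ar, \emph{Links of complex analytic singularities}, Surv. Differ. Geom. \textbf{18} (2013), 157--193.

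\bibitem[KK10]{KK10} J.~Koll\'ar and S.~J.~Kov\'acs, \emph{Log canonical singularities are Du~Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[Kov11]{Kov11} S.~J.~Kov\'acs, \emph{Du~Bois pairs and vanishing theorems}, Kyoto J. Math. \textbf{51} (2011), 47--69.

\bibitem[KS16]{KS16} S.~J.~Kov\'acs and K.~Schwede, \emph{Inversion of adjunction for rational and Du~Bois pairs}, Algebra Number Theory \textbf{10} (2016), 969--1000.

\bibitem[Par23]{Par23} S.~G.~Park, \emph{Du~Bois complex and extension of forms beyond rational singularities}, arXiv:2311.15159.

\bibitem[RS06]{RS06} G.~V.~Ravindra and V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006), 563--590.

\bibitem[RS09]{RS09} G.~V.~Ravindra and V.~Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra \textbf{322} (2009), 3373--3391.

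\bibitem[Sai00]{Sai00} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. \textbf{316} (2000), 283--331.

\end{thebibliography}

\end{document}
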